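# On the Minimax Excess Risk of $k$-Means Clustering

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how well $k$ cluster centers can be learned from $n$ observations of an arbitrary distribution on the unit ball of $\mathbb R^d$. Bartlett, Linder and Lugosi (1998) left open the dependence of the minimax excess risk on $k$ and $d$. We show that this risk is at most a constant times $k^{-2/d}\sqrt{kd/n}$, which matches their lower bound in every fixed dimension. With $h=\min\{d,\log k\}$, we prove a lower bound of order $k^{-2/d}\sqrt{kh/(n\log (eh))}$ for all $n\ge kh$. We also prove a lower bound of order $k^{-2/d}$ when $n$ is below a small multiple of $kh$. Hence the dimension-free rate is not $\sqrt{k/n}$, and the factor $\log k$ in the best known dimension-free bound is necessary. All bounds are finite sample and have absolute constants.

## 1 Introduction

Suppose $X_1,\dots,X_n$ are i.i.d. from an unknown distribution $P$ on the closed unit ball $\mathbb B\subset\mathbb R^d$. A *codebook* is a nonempty set $\mathcal C\subset\mathbb R^d$ of at most $k$ points, called centers. For a probability measure $\mu$, put
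$$\rho_{\mathcal C}(x):=\min_{y\in\mathcal C}|x-y|,\qquad R(\mathcal C,\mu):=\int\rho_{\mathcal C}^2\,d\mu,\qquad R_k(\mu):=\min_{\mathcal C}R(\mathcal C,\mu).$$
The $k$-means estimator is the least squares estimator of this problem: it minimizes $R(\cdot,\mathbb P_n)$, where $\mathbb P_n$ is the empirical measure. Our goal is to find the order of the minimax excess risk
$$\mathfrak M(n,k,d):=\inf_{\widehat{\mathcal C}}\ \sup_P\ \big\{\mathbb E R(\widehat{\mathcal C},P)-R_k(P)\big\}.$$

Bartlett, Linder and Lugosi [5] proved that, for $k\ge3$ and $n$ large relative to $k$ and $d$,
$$c\,k^{-2/d}\sqrt{k/n}\ \le\ \mathfrak M(n,k,d)\ \le\ C\,k^{-1/d}\sqrt{kd\log n/n}.\tag{1}$$
They work on the ball of radius $\sqrt d$, which multiplies the risk by $d$. In that normalization they conjectured a risk of order $d^a\sqrt{k^{1-b/d}/n}$ for some $a\in[1,3/2]$ and $b\in[2,4]$. Linder [20] surveys the problem, and Antos [1] improved the constant in the lower bound.

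A second line of work seeks bounds free of $d$. Biau, Devroye and Lugosi [6] obtained $k/\sqrt n$. This was reduced to $\sqrt{k/n}$ times logarithmic factors in [13, 18, 2], and then to $\sqrt{k\log k/n}$ by Cohen-Addad, Lattanzi and Schwiegelshohn [10]. To our knowledge, the lower bound in (1) has remained the best in order for all $d$. In particular, it was not known whether the factor $\log k$ is needed.

Informally, we show that $b=4$, and that $a=3/2$ up to a factor $\sqrt{\log d}$ as long as $d\le\log k$. The effect of the dimension saturates at $d=\log k$. Throughout, $c$ and $C$ are positive absolute constants whose values may change.

### Organization

Section 2 describes the setting and our contributions. Section 3 gives the upper bound and Section 4 the lower bounds, each followed by an example. Section 5 lists what remains open. Appendices A–C state three auxiliary results. The proofs are in the supplement, whose sections have the prefix "S."

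## 2 Assumptions and contributions

### 2.1 Assumptions on $P$

We assume only that $P$ is supported on $\mathbb B$. Projecting a center onto $\mathbb B$ moves it no farther from any point of $\mathbb B$, so minimizing codebooks are always taken inside $\mathbb B$. We write
$$r:=k^{-1/d},\qquad \lambda:=4000\,r^2/k,\qquad h:=\min\{d,\log k\}.$$
For $0<s\le3$, fix an $s$-net $\mathcal N_s\subset\mathbb B$ of $\mathbb B$ with at most $(3/s)^d$ points. The codebook $\mathcal N_{3r}$ shows that $\mathfrak M\le9r^2$. Also, $\mathfrak M$ is nonincreasing in $n$.

### 2.2 Local structure of optimal codebooks

Our upper bound uses an idea of Kuchibhotla and Patra [19] from heavy-tailed regression. They replace the global envelope of a function class by a *local envelope* of the candidates that matter. They then truncate the loss at a level adapted to that envelope, chain the bounded part in the supremum norm, and bound the remainder separately. Clustering is not considered in [19].

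The same tension arises here although $X$ is bounded. The loss of a good codebook has mean $O(r^2)$, but its global envelope is of order one. In [19] the local envelope comes from interpolation inequalities. Ours comes from optimality: if $\mathcal C$ is optimal for $\mu$, then
$$\rho_{\mathcal C}(x)\ge3s\quad\Longrightarrow\quad\mu\big(\mathbb B(x,s)\big)\le\frac{\lambda}{3s^2},\tag{2}$$
where $\mathbb B(x,s)$ is the closed ball of radius $s$ around $x$. So the loss can be large only where $\mu$ has little mass; see Proposition A.1.

### 2.3 Known minimax bounds

We use two published bounds on $\mathfrak M$.

- **(L)** [5, Theorem 1] If $k\ge3$ and $n\ge Ck$, then $\mathfrak M\ge c\,r^2\sqrt{k/n}$. By monotonicity, $\mathfrak M\ge c\,r^2\min\{1,\sqrt{k/n}\}$ for all $n$.
- **(U)** [10] For $k\ge 2$ and every $d$, $\mathfrak M\le C\sqrt{k\log k/n}$.

Bound (U) enters only Corollary 4.1 and Example 2.

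### 2.4 Our contributions

The table summarizes the results for $n\ge kh$, up to constants. In the first row the constants may depend on $d$.

| Regime | Earlier lower bound | Our lower bound | Upper bound |
|---|---|---|---|
| $d$ fixed | $r^2\sqrt{k/n}$ | same | $r^2\sqrt{k/n}$ (new) |
| $d\le\log k$ | $r^2\sqrt{k/n}$ | $r^2\sqrt{kd/(n\log(ed))}$ | $r^2\sqrt{kd/n}$ (new) |
| $d>\log k$ | $\sqrt{k/n}$ | $\sqrt{k\log k/(n\log(e\log k))}$ | $\sqrt{k\log k/n}$ [10] |

In addition, we determine up to absolute constants the smallest $K(k,d)$ such that $\mathfrak M\le K(k,d)/\sqrt n$ for all $n$.

## 3 Rates of convergence using the local envelope

The following theorem is proved in Sections S.2 and S.3.

**Theorem 3.1.** *For all $n,k,d\ge1$,*
$$\mathfrak M(n,k,d)\le C\,k^{-2/d}\sqrt{kd/n}.$$
*If $d\ge3$ and $n\ge k$, the $k$-means estimator attains this bound.*

**Remark 3.1** (The estimator for $d\le2$). In these dimensions we place at most $k\sqrt{k/n}$ centers on a fixed net and choose the others by least squares. The proof uses a separate truncation level on each cell of a partition of Birman–Solomyak type [7].

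### 3.1 Example 1: Fixed dimension

Fix $d$. Theorem 3.1 and (L) give, for all $n\ge k\ge3$,
$$\mathfrak M(n,k,d)\asymp_d\sqrt{k^{1-4/d}/n}.$$
This settles the dependence on $k$, with $b=4$. The upper bound improves on (1) by the factor $k^{1/d}\sqrt{\log n}$.

## 4 Lower bounds for the rate of convergence

The next two theorems are proved in Sections S.5 and S.7.

**Theorem 4.1.** *If $k\ge3$ and $n\le ckh$, then $\mathfrak M(n,k,d)\ge c\,k^{-2/d}$.*

**Theorem 4.2.** *For all $k\ge3$ and $n,d\ge1$,*
$$\mathfrak M(n,k,d)\ge c\,k^{-2/d}\min\Big\{1,\sqrt{\frac{kh}{n\log(eh)}}\Big\}.$$

**Corollary 4.1.** *For $k\ge3$ and all $n,d$, we have $\mathfrak M\le Ck^{-2/d}\min\{1,\sqrt{kh/n}\}$. Moreover,*
$$\sup_{n\ge1}\sqrt n\;\mathfrak M(n,k,d)\asymp k^{-2/d}\sqrt{k\min\{d,\log k\}}.$$

For the upper bounds, use Theorem 3.1 if $d\le\log k$. Otherwise use (U), noting that $k^{-2/d}\ge e^{-2}$. For the lower bound, use Theorem 4.1 with $n=\lfloor ckh\rfloor$, or (L) if $h$ is bounded.

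**Remark 4.1** (The constructions). That $k$ objects can have complexity $k\log k$ is known for unions of sets [12]. This does not by itself give a lower bound here, because the learner may put centers anywhere. We need a point set with exponentially many tight clusters through each point, in which no much larger cluster is nearly as tight. Proposition B.1 supplies one from algebraic geometry codes. Theorem 4.2 also needs many *exactly* optimal codebooks. We certify these by the facility location duality used in [16].

### 4.1 Example 2: Clustering in a Hilbert space

The lower bounds apply in any Hilbert space of dimension at least $\log k$. Together with (U), they show that the sample size needed for a small fixed excess risk is of exact order $k\log k$. They also show that, for every $n\ge k\log k$, the minimax risk exceeds $\sqrt{k/n}$ by a factor that grows with $k$.

## 5 Concluding remarks

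We have determined the minimax excess risk up to constants in each fixed dimension, and the best bound of the form $K(k,d)/\sqrt n$ in all dimensions. Two questions remain. First, when $h$ grows and $n$ is much larger than $kh$, our bounds differ by a factor $\sqrt{\log(eh)}$, and we do not know which side is sharp. Second, for $d\le2$ we analyze a modification of the $k$-means estimator and make no claim about the unmodified one.

# Appendix

## A The local envelope of an optimal codebook

The proof below is a swap argument, as in local search [17]. Related inequalities appear in [15].

**Proposition A.1.** *Let $\mu$ be a probability measure on $\mathbb B$, and let $\mathcal S\subset\mathbb B$ have at most $k/2$ points, possibly none. Suppose $\mathcal C\subset\mathbb B$ minimizes $R(\cdot,\mu)$ among codebooks containing $\mathcal S$. Then (2) holds for all $x\in\mathbb B$ and $s>0$. Moreover, $R_{k-j}(\mu)\le R_k(\mu)+8j\lambda$ for $0\le j\le k/2$.*

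## B Codes with many light subspaces

Write $\operatorname{wt}$ for Hamming weight. Put $\beta:=1/64$ and $\gamma:=2^{-18}$.

**Proposition B.1.** *Let $m=2^{23+8j}$ with $j\ge1$, and let $1\le t\le\log_2m$. There exist a linear code $V\subset\mathbb F_2^m$, a linear map $\pi:V\to\mathbb F_2^t$, and $\Delta\ge2^{\gamma m}$ subspaces of $V$ of dimension $t$ such that:*

1. *any two of the subspaces meet only in $0$;*
2. *every word in one of the subspaces has weight at most $m/4$;*
3. *every nonzero $z\in V$ with $\pi(z)=0$ has weight at least $(1+\beta)m/4$;*
4. *if $t=1$, every nonzero word of $V$ has weight at least $m/4$.*

The proof combines three known ideas: counting light words through divisor classes [3], cosets containing many words lighter than the minimum distance [11], and multiplication of codewords on a curve [9].

## C A packing result

A hypergraph is *linear* if any two edges share at most one vertex. We prove the following by Rödl's nibble [21], with edge size growing like the logarithm of the degree.

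**Proposition C.1.** *Let $Q\ge C$. Consider a $Q$-uniform, $\Delta$-regular linear hypergraph on $v\le e^{Q^2}$ vertices, with $\Delta\ge e^{10Q}$. With probability at least $0.99$, a uniformly random set of vertices contains at least $v/(120Q)$ disjoint edges.*

## References

[1] A. Antos. Improved minimax bounds on the test and training distortion of empirically designed vector quantizers. *IEEE Trans. Inform. Theory* 51, 2005.

[2] G. Appert and O. Catoni. New bounds for $k$-means and information $k$-means. arXiv:2101.05728.

[3] A. Ashikhmin, A. Barg and S. Vlăduţ. Linear codes with exponentially many light vectors. *J. Combin. Theory Ser. A* 96, 2001.

[4] I. Balla, F. Dräxler, P. Keevash and B. Sudakov. Equiangular lines and spherical codes in Euclidean space. *Invent. Math.* 211, 2018.

[5] P. Bartlett, T. Linder and G. Lugosi. The minimax distortion redundancy in empirical quantizer design. *IEEE Trans. Inform. Theory* 44, 1998.

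[6] G. Biau, L. Devroye and G. Lugosi. On the performance of clustering in Hilbert spaces. *IEEE Trans. Inform. Theory* 54, 2008.

[7] M. Birman and M. Solomyak. Piecewise-polynomial approximations of functions of the classes $W_p^\alpha$. *Mat. Sb.* 73, 1967.

[8] E. Bronshtein. $\varepsilon$-entropy of convex sets and functions. *Siberian Math. J.* 17, 1976.

[9] D. Chudnovsky and G. Chudnovsky. Algebraic complexities and algebraic curves over finite fields. *J. Complexity* 4, 1988.

[10] V. Cohen-Addad, S. Lattanzi and C. Schwiegelshohn. Almost optimal PAC learning for $k$-means. *STOC*, 2025.

[11] I. Dumer, D. Micciancio and M. Sudan. Hardness of approximating the minimum distance of a linear code. *IEEE Trans. Inform. Theory* 49, 2003.

[12] D. Eisenstat and D. Angluin. The VC dimension of $k$-fold union. *Inform. Process. Lett.* 101, 2007.

[13] C. Fefferman, S. Mitter and H. Narayanan. Testing the manifold hypothesis. *J. Amer. Math. Soc.* 29, 2016.

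[14] A. Garcia and H. Stichtenoth. On the asymptotic behaviour of some towers of function fields over finite fields. *J. Number Theory* 61, 1996.

[15] S. Graf, H. Luschgy and G. Pagès. Distortion mismatch in the quantization of probability measures. *ESAIM Probab. Stat.* 12, 2008.

[16] K. Jain and V. Vazirani. Approximation algorithms for metric facility location and $k$-median problems using the primal-dual schema and Lagrangian relaxation. *J. ACM* 48, 2001.

[17] T. Kanungo, D. Mount, N. Netanyahu, C. Piatko, R. Silverman and A. Wu. A local search approximation algorithm for $k$-means clustering. *Comput. Geom.* 28, 2004.

[18] Y. Klochkov, A. Kroshnin and N. Zhivotovskiy. Robust $k$-means clustering for distributions with two moments. *Ann. Statist.* 49, 2021.

[19] A. Kuchibhotla and R. Patra. On least squares estimation under heteroscedastic and heavy-tailed errors. arXiv:1909.02088.

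[20] T. Linder. Learning-theoretic methods in vector quantization. In *Principles of Nonparametric Learning*. Springer, 2002.

[21] V. Rödl. On a packing and covering problem. *European J. Combin.* 6, 1985.

[22] H. Stichtenoth. *Algebraic Function Fields and Codes*, 2nd ed. Springer, 2009.

[23] A. van der Vaart and J. Wellner. *Weak Convergence and Empirical Processes*. Springer, 1996.

[24] L. Warnke. On the method of typical bounded differences. *Combin. Probab. Comput.* 25, 2016.

# Supplement

## S.1 Proof of Proposition A.1

The case $k=1$ is trivial, so let $k\ge2$. Adding a center at $x$ lowers the risk by
$$G(x):=\int\big(\rho_{\mathcal C}^2(z)-|z-x|^2\big)_+\,d\mu(z).$$
If $\rho_{\mathcal C}(x)\ge3s$, the integrand is at least $3s^2$ on $\mathbb B(x,s)$. So it suffices to prove $G(x)\le\lambda$. If $|\mathcal C|<k$, optimality gives $G(x)=0$. Assume $|\mathcal C|=k$.

Comparing $\mathcal C$ with the union of $\mathcal S$ and a net of at most $k/2$ points gives $R(\mathcal C,\mu)\le36r^2$. Call a center *isolated* if no other center lies within $24r$ of it. If $24r\ge2$, no center is isolated. Otherwise a volume bound allows at most $(4/(24r))^d\le k/6$ isolated centers. So at least $k/3$ centers are neither isolated nor in $\mathcal S$.

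Removing such a center raises the risk by at most the integral of $\rho_{\mathcal C}^2+2(24r)^2$ over its Voronoi cell. Since the cells are disjoint, one of them can be removed at cost at most $3(36+1152)r^2/k\le\lambda$. Replacing it by $x$ changes the risk by at most $\lambda-G(x)$. By optimality, $G(x)\le\lambda$.

With $\mathcal S=\emptyset$, the removal step shows $R_{k-1}(\mu)\le R_k(\mu)+4000k^{-1-2/d}$. Iterating gives the last claim. ∎

## S.2 Proof of Theorem 3.1 for $d\ge3$

Put $\tau:=\sqrt{kd/n}$. If $n<k$, the bound $\mathfrak M\le9r^2$ suffices. Let $n\ge k$, let $\widehat{\mathcal C}$ be the $k$-means estimator, and write $\widehat\rho:=\rho_{\widehat{\mathcal C}}$. Since $\mathbb E\,\mathbb P_n\widehat\rho^2\le R_k(P)$, for every $B>0$,
$$\mathbb ER(\widehat{\mathcal C},P)-R_k(P)\le\mathbb E(P-\mathbb P_n)(\widehat\rho\wedge B)^2+\mathbb E\,P(\widehat\rho^2-B^2)_+.\tag{S.1}$$

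**Step 1: The remainder.** For $s\le1/2$, partition $\mathbb B$ into the Voronoi cells of $\mathcal N_s$. If a cell $A$ meets $\{\widehat\rho>4s\}$, then (2) gives $\mathbb P_n(A)\le\lambda/(3s^2)$. By Chernoff's bound,
$$\mathbb E\big(P(A)-2\mathbb P_n(A)\big)_+\le P(A)e^{-nP(A)/8}\le3/n.$$
Hence $\mathbb E\,P(\widehat\rho>4s)\le(3/s)^d(\lambda/s^2+3/n)$. Recall that $\widehat\rho\le2$ and $d\ge3$. For $u\ge12r$ we obtain
$$\mathbb E\,P(\widehat\rho>u)\le C(r/u)^3(r^2/u^2+k/n).$$
Integrating against $2u\,du$ gives, for $B\ge12r$,
$$\mathbb E\,P(\widehat\rho^2-B^2)_+\le Cr^2\big\{(r/B)^3+(r/B)k/n\big\}.\tag{S.2}$$
Taking $B=12r$ shows that $\mathbb ER(\widehat{\mathcal C},P)\le Cr^2$. This proves the claim if $\tau>1$. From now on let $\tau\le1$ and $B:=12r/\tau$. Then (S.2) is at most $Cr^2\tau$.

**Step 2: The bounded part.** For $j\in\mathbb Z$, let $s_j:=3r2^j$. Fix a codebook $\mathcal C\subset\mathbb B$. If $s_j<2$, move each center to a nearest point of $\mathcal N_{s_j}$, call the result $\mathcal C_j$, and put $\varphi_j:=(\rho_{\mathcal C_j}-s_j)_+\wedge B$. If $s_j\ge2$, put $\varphi_j:=0$. In both cases, on $\mathbb B$,
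$$(\rho_{\mathcal C}-2s_j)_+\wedge B\le\varphi_j\le\rho_{\mathcal C}\wedge B.$$
So the functions $g_j:=\varphi_j^2-\varphi_{j+1}^2$ satisfy
$$(\rho_{\mathcal C}\wedge B)^2=\sum_{j:\,s_j<2}g_j,\qquad|g_j|\le8s_j(\rho_{\mathcal C}\wedge B).$$

The net $\mathcal N_{s_j}$ has at most $k2^{-jd}$ points, and $\mathcal C_j$ is a subset of size at most $k$. Therefore $g_j$ ranges over at most $e^{2H_j}$ functions, where
$$H_j:=k2^{-jd}\quad(j\ge0),\qquad H_j:=k(1+|j|d)\quad(j<0).$$
Note that $H_j\ge1$ whenever $s_j<2$.

Put $w(\mathcal C):=r+R(\mathcal C,P)^{1/2}$. Divide each possible $g_j$ by the infimum of $w(\mathcal C)$ over the codebooks that produce it. The quotient has $L_2(P)$ norm at most $8s_j$ and supremum norm at most $8s_jB/r$.

For $M$ functions with these two norms bounded by $\sigma$ and $b$, Bernstein's maximal inequality [23, Lemmas 2.2.9 and 2.2.10] gives
$$\Big(\mathbb E\max_g|(\mathbb P_n-P)g|^2\Big)^{1/2}\le C\big\{\sigma\sqrt{\log(2M)/n}+b\log(2M)/n\big\}.$$
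Thus $\Gamma:=\sup_{\mathcal C}|(P-\mathbb P_n)(\rho_{\mathcal C}\wedge B)^2|/w(\mathcal C)$ satisfies
$$(\mathbb E\Gamma^2)^{1/2}\le C\sum_js_j\Big(\sqrt{\frac{H_j}n}+\frac Br\frac{H_j}n\Big)\le Cr\Big(\tau+\frac Br\tau^2\Big)\le Cr\tau.$$
The sums over $j\ge0$ converge because $d\ge3$.

By Step 1, $\mathbb Ew(\widehat{\mathcal C})^2\le Cr^2$. The Cauchy–Schwarz inequality now bounds the first term of (S.1) by $Cr^2\tau$. ∎

## S.3 Proof of Theorem 3.1 for $d\le2$

Put $\tau:=\sqrt{k/n}$. Since $\mathfrak M\le9r^2$, we may assume $\tau\le1/2$. Let $B:=3r\tau^{-1/d}$. Take $\mathcal S:=\mathcal N_B$ if $\tau k\ge1$, and $\mathcal S:=\emptyset$ otherwise. Then $|\mathcal S|\le\tau k$.

Let $\widehat{\mathcal C}$ minimize $R(\cdot,\mathbb P_n)$ among codebooks containing $\mathcal S$. In both cases $\widehat\rho\le B$ on $\mathbb B$. By Proposition A.1,
$$\mathbb E\,\mathbb P_n\widehat\rho^2\le R_{k-|\mathcal S|}(P)\le R_k(P)+Cr^2\tau.$$
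It remains to bound $\mathbb E(P-\mathbb P_n)\widehat\rho^2$.

**Step 1: Peeling.** Start from the cube $[-2,2)^d$. Split a dyadic cube $A$ of side $\ell$ whenever $\ell>r$ and $P(A)\ell^2>\lambda$. This ends in a deterministic partition, with all sides larger than $r/2$.

At most $Ck$ final cubes have $\ell\le r$. By Cauchy–Schwarz, they contribute at most $Cr^2\sqrt k$ to $\sum_A\ell_A^2\sqrt{P(A)}$. Every other final cube satisfies $\ell^2\sqrt{P(A)}\le\sqrt\lambda\,\ell\le\sqrt\lambda\,r^{1-d}\ell^d$. Summing volumes gives
$$\sum_A\ell_A^2\sqrt{P(A)}\le Cr^2\sqrt k.\tag{S.3}$$

**Step 2: The envelope on a cube.** Fix a final cube $A$ of side $\ell$ with $P(A)>0$, and let $\mathcal E$ be the event that $\widehat\rho\le11\ell$ on $A$. This event is certain if $A$ is the initial cube. Otherwise let $A'$ be the parent of $A$, and put $y:=nP(A')$. Then
$$y>\frac{n\lambda}{4\ell^2}\ge(B/\ell)^2.$$
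With probability at least $1-e^{-y/8}$, we have $\mathbb P_n(A')>\lambda/(8\ell^2)$. In that case (2) with $s=3\ell$ gives $\widehat\rho<9\ell$ on $A\cap\mathbb B$, so $\mathcal E$ holds. Since $y\ge nP(A)$,
$$\mathbb E\big[\mathbf 1_{\mathcal E^c}(P-\mathbb P_n)(\widehat\rho^2\mathbf 1_A)\big]\le B^2P(A)e^{-y/8}\le\ell^2P(A)\,ye^{-y/8}\le C\ell^2\sqrt{P(A)/n}.$$

**Step 3: The bounded part.** Fix $a\in A$. If $\rho_{\mathcal C}\le11\ell$ on $A$, then $|x-a|^2-\rho_{\mathcal C}^2(x)$ is convex, $C\ell$-Lipschitz and bounded by $C\ell^2$ on $A$. By [8], these functions have supremum norm entropy at most $C\varepsilon^{-d/2}$ at radius $\varepsilon\ell^2$.

The corresponding functions $\rho_{\mathcal C}^2\mathbf 1_A$ thus have envelope $C\ell^2\mathbf 1_A$ and a bounded bracketing integral relative to it. The bracketing inequality [23, Theorem 2.14.2] bounds the expected supremum of $|P-\mathbb P_n|$ over them by $C\ell^2\sqrt{P(A)/n}$.

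Adding Steps 2 and 3 over all cubes and using (S.3) completes the proof. ∎

## S.4 Proof of Proposition B.1

Let $q:=256^2$ and $g_*:=256^j$. By [14], there is a function field over $\mathbb F_q$ with genus at most $g_*$ and at least $255g_*$ rational places.

For a divisor $G$, let $L(G)$ be its Riemann–Roch space. We use four standard facts [22]:

- $\dim L(G)\ge\deg G+1-g_*$;
- a nonzero element of $L(G)$ has at most $\deg G$ zeros outside the support of $G$;
- there are at most $257^{2g_*}$ divisor classes of each degree;
- each class has a member whose support avoids any given finite set of places.

Put $M:=128g_*$. Choose distinct rational places $P_1,\dots,P_M$, $P'_1,\dots,P'_{3g_*}$ and $P_\infty$, and let $E:=\sum_iP_i'$.

**Step 1: Many light functions.** Consider the $\binom M{M/2}$ divisors $Z$ that are sums of $M/2$ distinct places $P_i$. Take a class containing the largest number of them, and a member $G$ of this class that avoids all the chosen places. Each $Z$ in the class gives a function $f_Z\in L(G)$ with divisor $Z-G$. This function is nonzero at every $P_i'$.

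By the pigeonhole principle, some set $\mathcal D$ of these functions takes the same values at all $P_i'$, where
$$|\mathcal D|\ge\binom M{M/2}257^{-2g_*}q^{-3g_*}\ge2^{M/4}.$$
Fix $f_0\in\mathcal D$. Then $f-f_0\in L(G-E)$ for all $f\in\mathcal D$.

**Step 2: The code.** If $t=1$, put $D:=0$ and $U:=\mathbb F_2$. Otherwise put $D:=2g_*P_\infty$, and let $U\subset L(D)$ be an $\mathbb F_2$-subspace of dimension $t$. This is possible because $t\le g_*$. Define
$$V:=L(G+D-E)\oplus f_0U,\qquad\pi(z+f_0u):=u.$$
The sum is direct. Indeed, if $f_0u\in L(G+D-E)$, then $u$ has $3g_*>\deg D$ zeros, so $u=0$. Evaluation at $P_1,\dots,P_M$ is injective on $V$, since $\deg(G+D)<M$.

For $f\in\mathcal D$ and $u\in U$, we have $fu=f_0u+(f-f_0)u\in V$ and $\pi(fu)=u$. So the subspaces $fU$ pairwise meet only in $0$. Their elements vanish at $M/2$ or more of the $P_i$.

A nonzero element of $\ker\pi$ vanishes at no more than $M/2-g_*$ of the $P_i$. Its weight is therefore at least $(1+\beta)M/2$. If $t=1$, then $V\subset L(G)$, so all nonzero weights are at least $M/2$.

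Finally, replace each symbol $a\in\mathbb F_q$ by $(\operatorname{Tr}(ab))_{b\in\mathbb F_q}\in\mathbb F_2^q$. This gives length $m=qM$ and multiplies all weights by $q/2$. Since $M/4=\gamma m$, all four claims follow. ∎

## S.5 Proof of Theorem 4.1

**Conventions for both lower bounds.** By (L), we may assume that $h$ exceeds any given constant. Given $m$ as in Proposition B.1, let $Q=2^t$ be the largest power of two not exceeding $\gamma m/15$. Then $Q\asymp m$ and $\Delta\ge e^{10Q}$. For any points $x_1,\dots,x_s$ and $y$,
$$\sum_i|x_i-y|^2\ge\frac1{2s}\sum_{i,i'}|x_i-x_{i'}|^2,\tag{S.4}$$
with equality when $y$ is their centroid.

Each construction starts from a finite set in a ball of radius $3$. We take $J\le Ck$ translates of it by $10$-separated vectors in $\mathbb R^d$. By a volume argument, these vectors can be chosen with norm at most $10J^{1/d}$. A ball of squared radius $2$ then meets at most one translate. Shrinking the union into $\mathbb B$ multiplies all risks by a factor of at least $cr^2$. So we work before shrinking and bound a Bayes excess risk from below.

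**Step 1: The point set.** Take the largest admissible $m\le h$, and apply Proposition B.1 with the above $t$. Map $z\in V$ to $\sqrt{2/m}\,((-1)^{z_i})_{i\le m}$. Squared distances then equal $8\operatorname{wt}(z+z')/m$.

Let $\theta_0:=\beta^2/64$ and $J:=\lceil kQ/(\theta_0|V|)\rceil$. Let $\mathcal X$ be the union of the $J$ translates, and put $N:=|\mathcal X|$. Since $Q\le|V|\le k$, we have $J\le Ck$ and $\theta:=kQ/N\in[\theta_0/2,\theta_0]$.

A *line* is the image, in one translate, of a coset of one of the $\Delta$ subspaces. Each line has $Q$ points and squared diameter at most $2$. Each point lies on $\Delta$ lines, and two distinct lines share at most one point.

Points in one fiber of $\pi$ are at squared distance at least $2+2\beta$. By (S.4), a ball of squared radius $1+\beta/2$ contains at most $4/\beta$ of them. Such a ball therefore contains at most $4Q/\beta$ points of $\mathcal X$.

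**Step 2: The prior.** Let $\mathcal L=(\ell_1,\dots,\ell_k)$ be independent uniform lines. Let $P_{\mathcal L}$ be the average of the uniform distributions on them. By (S.4), $R_k(P_{\mathcal L})\le1$.

Put $n:=\lfloor\beta^2\theta kQ/1024\rfloor$, so that $n\asymp kh$. Given $\mathcal L$, draw $X_1,\dots,X_{2n}$ independently from $P_{\mathcal L}$. Let $K$ be the Kullback–Leibler divergence of their unconditional joint law from the uniform law on $\mathcal X^{2n}$.

Put $s:=2nN/(kQ)^2\le\beta^2/512$, and let $\mathcal L'$ be an independent copy of $\mathcal L$. Applying Jensen's inequality, then $y\le e^{y-1}$, then Jensen's inequality again, we get
$$
\begin{aligned}
K&\le\mathbb E_{\mathcal L}\log\mathbb E_{\mathcal L'}\Big(N\sum_xP_{\mathcal L}(x)P_{\mathcal L'}(x)\Big)^{2n}\\
&\le\mathbb E_{\mathcal L}\log\mathbb E_{\mathcal L'}\exp\Big(s\sum_{i,i'}|\ell_i\cap\ell'_{i'}|\Big)-2n\\
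&\le k\log\mathbb E_{\ell'}\big(\mathbb E_\ell\,e^{s|\ell\cap\ell'|}\big)^k-2n.
\end{aligned}
$$
There are $N\Delta/Q$ lines, and at most $Q\Delta$ of them meet $\ell'$. Hence
$$\mathbb E_\ell\,e^{s|\ell\cap\ell'|}\le1+\frac{Q^2}N(e^s-1)+\frac{Q}{N\Delta}e^{Q}.$$
It follows that
$$K\le2n\Big(\frac{e^s-1}s-1\Big)+\frac{\theta ke^Q}\Delta\le2ns+k.$$

Each $X_i$ is marginally uniform. By the chain rule and exchangeability, the mutual information satisfies, for large $Q$,
$$I(X_{n+1};X_1,\dots,X_n)\le K/n\le\beta^2/128.$$

**Step 3: The risk.** For any estimator based on $X_1,\dots,X_n$, let $\widehat S:=\{x\in\mathcal X:\widehat\rho^2(x)\le1+\beta/2\}$. By Step 1, $|\widehat S|/N\le4\theta/\beta\le\beta/16$. Pinsker's inequality then gives $\Pr(X_{n+1}\in\widehat S)\le\beta/8$. Therefore
$$\mathbb ER(\widehat{\mathcal C},P_{\mathcal L})=\mathbb E\widehat\rho^2(X_{n+1})\ge(1+\beta/2)(1-\beta/8)\ge1+\beta/4.$$
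The Bayes excess risk is at least $\beta/4$. Rescaling and monotonicity in $n$ finish the proof. ∎

## S.6 Proof of Proposition C.1

We use the following inequality [24, Corollary 1.4]. Suppose $Z$ is a function of $M$ independent Bernoulli$(p)$ variables, each of which can change it by at most $b$. Then
$$\Pr(|Z-\mathbb EZ|\ge a)\le2\exp\Big(-\frac{a^2}{2Mpb^2+2ab/3}\Big).\tag{S.5}$$

Call a vertex set $(D,\eta)$-regular if all degrees in the hypergraph it induces lie in $D(1\pm\eta)$. By linearity, the degree of a vertex within the random set is binomial with mean $D_0:=\Delta2^{1-Q}$. By Chernoff's bound and a union bound, with probability at least $0.99$ the random set is $(D_0,e^{-2Q})$-regular and has at least $v/3$ vertices. Fix such a set.

**One round.** Let $U$ be nonempty and $(D,\eta)$-regular, with $D\ge e^{8Q}$ and $e^{-2Q}\le\eta\le0.001$. Select each edge inside $U$ independently with probability $p:=1/(QD)$. Let $U'$ consist of the vertices of $U$ that lie in no selected edge.

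For $x\in U$, let $Z_x$ count the edges $e\ni x$ inside $U$ that meet no selected edge avoiding $x$. If $x\in U'$, then $Z_x$ is its degree in $U'$. By linearity, the number of edges inside $U$ that meet $e$ and avoid $x$ is $(Q-1)(D(1\pm\eta)-1)$. Hence
$$\mathbb EZ_x=D'(1\pm4\eta),\qquad D':=De^{-(1-1/Q)}.$$

At most $4QD^2$ edges affect $Z_x$, and by linearity each changes it by at most $Q$. By (S.5),
$$\Pr(|Z_x-\mathbb EZ_x|\ge\eta D')\le2\exp\big(-\eta^2D/(100Q^2)\big).$$
Since $\eta^2D\ge e^{4Q}$ and $v\le e^{Q^2}$, the set $U'$ is $(D',5\eta)$-regular with probability at least $0.99$.

The number of selected edges is binomial with mean $\nu=(1\pm\eta)|U|/Q^2$. Since $|U|\ge D$, it lies in $\nu(1\pm0.01)$ with probability at least $0.99$. The expected number of intersecting pairs of selected edges is at most $0.51\nu$. By Markov's inequality, there are at most $0.7\nu$ such pairs with probability at least $1/4$.

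Choose an outcome with all three properties, and delete one edge from each intersecting pair. This leaves at least $|U|/(4Q^2)$ disjoint edges inside $U\setminus U'$. Also $|U'|\ge(1-2/Q)|U|$.

**Iteration.** Run $Q$ rounds. Throughout, $D\ge D_0e^{-Q}\ge e^{8Q}$ and $\eta\le5^Qe^{-2Q}\le0.001$. Also $|U|\ge(v/3)(1-2/Q)^Q\ge v/30$. Edges from different rounds are disjoint, so we obtain at least $v/(120Q)$ disjoint edges. ∎

## S.7 Proof of Theorem 4.2

We keep the conventions of Section S.5. Take the largest admissible $m$ with $m\log m\le c_0h$, where $c_0$ is a small absolute constant. Then $Q\asymp h/\log h$. Put
$$\epsilon:=\beta^2/200,\qquad\alpha:=1+\epsilon.$$

**Step 1: The point set.** Let $W$ and $\pi:W\to\mathbb F_2$ be the code and map given by the one-dimensional case of Proposition B.1. Let $\mathcal D$ be the set of its $\Delta$ distinguished words, each of weight exactly $m/4$.

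Let $V$ be the set of $m\times t$ binary matrices with all columns in $W$, and put $v:=|V|\le2^{mt}$. For $z\in V$, write $z_i$ for its rows and $\operatorname{wt}(z)$ for the number of nonzero rows. Every $z\ne0$ has $\operatorname{wt}(z)\ge m/4$. Moreover,
$$0<\operatorname{wt}(z)<(1+\beta)m/4\quad\Longrightarrow\quad z=f\otimes u\ \text{ with }\pi(f)=1.\tag{S.6}$$
Indeed, every nonzero vector in the column space of such a $z$ must have $\pi=1$, which forces rank one.

By Hoeffding's inequality, there is a multiset $\Xi$ of at most $Ct$ nonzero vectors in $\mathbb F_2^t$ such that the average of $(-1)^{\chi\cdot u}$ over $\chi\in\Xi$ is at most $\epsilon/2$ in absolute value, for every $u\ne0$. Define
$$\phi(z):=\sqrt{\frac4{m|\Xi|}}\,\big((-1)^{\chi\cdot z_i}\big)_{i\le m,\ \chi\in\Xi}.$$
Then $|\phi(z)|=2$ and $|\phi(z)-\phi(z')|^2=(1\pm\epsilon/2)\,8\operatorname{wt}(z+z')/m$.

Next choose unit vectors $\psi_{z,j}$, for $z\in V$ and $j\le2Q$, as follows.

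- For $j\le Q$, let $\psi_{z,j}=e_j$.
- For each $z$, the vectors with $j>Q$ form an orthonormal frame orthogonal to $e_1,\dots,e_Q$.
- Vectors in the frames of different $z$ have inner product at most $1/2$.

Independent uniformly random frames in dimension $Cmt$ have the last property with positive probability, by the spherical cap bound and a union bound.

Our points are $(\phi(z),\sqrt\alpha\,\psi_{z,j})$. For small $c_0$ they lie in dimension $Cmt\le d$, and $k\ge1000v$. A *block* consists of the $2Q$ points with a given $z$. A *layer* consists of the points with a given $j\le Q$. Points in layers are *shared*, and the others are *private*. The squared distance between two distinct points is

- exactly $2\alpha$ within a block;
- at least $2-\epsilon$ within a layer;
- at least $3$ otherwise.

**Step 2: Near pairs.** Call two distinct points *near* if their squared distance is below $2+\beta$, and *far* otherwise. By (S.6), a near pair lies in a block or in a *line*. Here a line is the set of points in one layer indexed by $z+f\otimes\mathbb F_2^t$, where $\pi(f)=1$ and $m/4\le\operatorname{wt}(f)<(1+\beta)m/4$.

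No point outside a block or line is near two of its points. This is clear for a block, and for a line and a point outside its layer. For a point in the same layer, being near two points of the line gives
$$f\otimes u=f'\otimes u'+f''\otimes u'',\qquad\pi(f')=\pi(f'')=1.$$
If $f'\ne f''$, rank one forces $u'=u''$ and $f=f'+f''$, contradicting $\pi(f)=1$. So $f'=f''=f$, and the point lies on the line.

**Step 3: A dual certificate.** Put $a_x:=\alpha$ for shared points and $a_x:=\alpha+\epsilon-\alpha/Q$ for private points. We claim that, for every $y\in\mathbb R^d$,
$$\sum_x\big(a_x-|x-y|^2\big)_+\le\epsilon Q.\tag{S.7}$$

Let $S$ be the set of points with a positive term, and translate so that $y=0$. Points of $S$ have squared norm at most $1+2\epsilon$. Distinct points of $S$ have inner product at most $3\epsilon$, and far ones have inner product at most $-\beta/4$.

We now argue as in the study of spherical codes [4]. If $x\in S$ is far from $L$ points of $S$ with mean $\bar x$, then
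$$\beta^2/16\le|x|^2|\bar x|^2\le2(3\epsilon+2/L),$$
so $L\le1/\epsilon$.

If $|S|\le3/\epsilon+1$, then (S.7) holds because $Q$ is large. Otherwise $S$ contains a near pair, lying in a block or line $F$. All but at most $2/\epsilon$ of the other points of $S$ are near both members of the pair, so they lie in $F$. A point of $S\setminus F$ would then be far from more than $1/\epsilon$ points of $S$. Thus $S\subset F$.

Suppose $F$ is a block. By (S.4), the sum in (S.7) is at most
$$\sum_{x\in S}a_x-\alpha(|S|-1)\le\alpha+Q(\epsilon-\alpha/Q)=\epsilon Q.$$

Suppose $F$ is a line. Let $\zeta_x$ be the difference between $x$ and the centroid of $F$. Since $0\notin\Xi$, we have $|\zeta_x|^2=4\operatorname{wt}(f)/m\in[1,2]$. Also $|\langle\zeta_x,\zeta_{x'}\rangle|\le\epsilon$ for $x\ne x'$. As $\sum_{x\in F}\zeta_x=0$,
$$\Big|\sum_{x\in S}\zeta_x\Big|^2=-\sum_{x\in S,\ x'\in F\setminus S}\langle\zeta_x,\zeta_{x'}\rangle\le\epsilon|S|(Q-|S|).$$
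The sum in (S.7) is therefore at most $(\alpha-1)|S|+\epsilon(Q-|S|)=\epsilon Q$. This proves the claim.

**Step 4: Many optimal codebooks.** Since $k\ge1000v$, there is an integer $J$ such that $k_1:=k-Jv$ lies in $[Jv/480,Jv/240]$. Take $J$ translates of the point set. They contain $N:=2QvJ$ points in all, with
$$kQ\le N\le2kQ,\qquad k_1Q\ge N/960.$$
Inequality (S.7) holds for their union. Summing it over centers shows that every codebook satisfies
$$\sum_x\min\{\rho_{\mathcal C}^2(x),a_x\}\ge T:=\sum_xa_x-k\epsilon Q.\tag{S.8}$$

Consider any $k_1$ disjoint lines with directions in $\mathcal D$. Use these lines as clusters, together with the remaining points of each of the $Jv$ blocks. Put a center at the centroid of each of these $k$ clusters, and let $l(x)$ be the squared distance from $x$ to its own center.

Then $l=1$ on the lines, and $l=\alpha(1-1/s)$ on a block cluster of size $s\ge Q$. On every cluster, the sum of $a_x-l(x)$ is exactly $\epsilon Q$. Hence $\sum_xl(x)=T$.

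**Step 5: The prior.** Pair the shared point $x$ indexed by $(z,j)$ with the private point $x'$ indexed by $(z,Q+j)$ in the same translate. Let $\sigma_x$ be independent uniform signs. For $n\ge N$, put
$$\delta:=10^{-4}\epsilon\sqrt{N/n},\qquad P_\sigma(x):=\frac{1+\delta\sigma_x}N,\qquad P_\sigma(x'):=\frac{1-\delta\sigma_x}N.$$

For a codebook from Step 4, $l(x)=l(x')$ unless $x$ lies on a chosen line. In that case $l(x)-l(x')\in[-\epsilon,-\epsilon/2]$.

Apply Proposition C.1 in each of the $JQ$ layers, with the lines whose directions lie in $\mathcal D$ as edges. By Markov's inequality, with probability at least $0.98$ its conclusion holds for $\{\sigma_x=1\}$ in at least half of the layers. We can then choose all $k_1$ lines inside $\{\sigma_x=1\}$. On the complementary event, use any fixed choice of $k_1$ disjoint lines. This gives
$$N\,\mathbb ER_k(P_\sigma)\le T-\delta\epsilon k_1Q/3\le T-\delta\epsilon N/2880.\tag{S.9}$$

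Let $\bar\sigma_x$ be the posterior mean of $\sigma_x$. Then $\mathbb E|\bar\sigma_x|$ is the total variation distance between the laws of the sample given $\sigma_x=1$ and given $\sigma_x=-1$. Changing one sign gives a Kullback–Leibler divergence of at most $6\delta^2/N$ per observation. By convexity and Pinsker's inequality,
$$\mathbb E|\bar\sigma_x|\le\delta\sqrt{3n/N}.$$

Now truncate the loss of an arbitrary estimator at $a_x\le2$, condition on the sample, and use (S.8). We obtain
$$N\,\mathbb ER(\widehat{\mathcal C},P_\sigma)\ge T-2\delta\sum_{x\text{ shared}}\mathbb E|\bar\sigma_x|\ge T-\sqrt3\cdot10^{-4}\,\delta\epsilon N.$$
Comparing with (S.9), the Bayes excess risk is at least $10^{-4}\epsilon\delta\ge c\sqrt{kQ/n}$.

After rescaling, this proves the theorem for $n\ge N$. For $n<N$, monotonicity gives $\mathfrak M(n,k,d)\ge\mathfrak M(N,k,d)\ge cr^2$. ∎
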